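\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\O}{{\mathscr O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Representing top cohomology classes by holomorphic forms]{Representing top cohomology classes \\ on a Stein manifold by holomorphic forms, \\ without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32Q56. Secondary 30F30, 32E10, 32S55, 53A10, 54C65.}

\keywords{Stein manifold, Oka manifold, de Rham cohomology, Serre fibration, minimal surface, convex integration, complete intersection, continuous selection}


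\begin{document}

\begin{abstract}
Let $\theta$ be a nonzero holomorphic $d$-form on a connected Stein manifold $X$ of dimension $d\geq 1$. Let $\iota$ be a holomorphic map from a connected Oka manifold $Y$ to $\C^n$ whose image lies in no affine hyperplane. We prove that the map $\O(X,Y)\to H^d(X,\C^n)$, $g\mapsto[(\iota\circ g)\theta]$, is a Serre fibration, and that the same holds for sections of bundles with Oka fibre. Alarc\'on and L\'arusson proved this for $d=1$ and $Y\subset\C^n$ after removing the degenerate maps, at which the period map has critical points. As a consequence, we determine the weak homotopy type of the space of all conformal minimal immersions of an open Riemann surface into $\R^n$, the flat ones included. This answers a question of Alarc\'on and Forstneri\v c and of Forstneri\v c and L\'arusson.
\end{abstract}

\maketitle

\noindent
On an open Riemann surface $X$, every class in $H^1(X,\C)$ is represented by a holomorphic form, by the work of Behnke and Stein \cite{BS}. For the zero class, Gunning and Narasimhan found a representative that vanishes nowhere \cite{GN}, and for an arbitrary class, Kusunoki and Sainouchi found one with any given effective divisor \cite{KS}. Alarc\'on and L\'arusson placed these results in a homotopy-theoretic setting \cite{AL1}. They considered a holomorphic $1$-form $\theta\not\equiv0$ and an Oka domain $Y$, with convex hull $\C^n$, in the regular part of a subvariety of $\C^n$. A holomorphic map $g:X\to Y$ is called \emph{nondegenerate} if the spaces $T_{g(x)}Y$, $x\in X$, together span $\C^n$. Their theorem says that $g\mapsto[g\theta]$ is a Serre fibration from the space $\O_*(X,Y)$ of nondegenerate maps to $H^1(X,\C^n)$.

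Nondegeneracy is what makes the periods depend submersively on $g$, so that they can be corrected by the implicit function theorem. This is the method of period-dominating sprays of Alarc\'on and Forstneri\v c \cite{AF1}. For minimal surfaces, $Y$ is the punctured null quadric
\[ \mathfrak A_*=\{z\in\C^n\setminus\{0\}:z_1^2+\cdots+z_n^2=0\},\qquad n\geq3, \]
and the method excludes the flat immersions. Write $\mathfrak M(X,\R^n)$ for the space of conformal minimal immersions, $\mathfrak N(X,\C^n)$ for the space of holomorphic null immersions, and $\mathfrak M_*$, $\mathfrak N_*$ for their nonflat parts. (All mapping spaces carry the compact-open topology.) Forstneri\v c and L\'arusson showed that $\mathfrak M_*$ and $\mathfrak N_*$ have the weak homotopy type of the space $\mathscr C(X,\mathfrak A_*)$ of continuous maps \cite{FL}. Later parametric h-principles added completeness \cite{AL2} and finite total curvature \cite{AFL}, again for nonflat immersions.

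Whether the inclusion $\Re\mathfrak N(X,\C^n)\hookrightarrow\mathfrak M(X,\R^n)$ of the whole spaces is a weak homotopy equivalence was asked in \cite[Problem 8.1]{AF2} for $n=3$ and in the introduction of \cite{FL} for all $n$. The question is recorded as open in \cite{Vr}. The closest result is due to Alarc\'on, Forstneri\v c, and L\'opez, who proved that $\mathfrak M_*\hookrightarrow\mathfrak M$ induces a bijection of path components \cite{AFLo}.

We show that the theorem of Alarc\'on and L\'arusson is true on all of $\O(X,Y)$, which answers this question. At the same time we replace the Riemann surface by a Stein manifold of any dimension, and maps into $Y$ by sections of any bundle with Oka fibre.

Here is the setting. Let $X$ be a connected Stein manifold of dimension $d\geq1$, with canonical bundle $\Lambda=\Lambda^dT^*X$. By Cartan's Theorem B, $H^d(X,\C^n)$ is the space of $\C^n$-valued holomorphic $d$-forms modulo exact ones, and we give it the quotient topology. Let $Z\to X$ be a holomorphic fibre bundle with connected fibre, and let $\Gamma(Z)$ be its space of holomorphic sections. A holomorphic map $\Theta:Z\to\Lambda\otimes\C^n$ over $X$ defines a continuous map
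\[ \pi:\Gamma(Z)\to H^d(X,\C^n),\qquad g\mapsto[\Theta\circ g]. \]
We call $\Theta$ \emph{full} if there is no linear functional $\lambda\neq0$ on $\C^n$ such that $\lambda\Theta:Z\to\Lambda$ is constant on every fibre. The basic example is $Z=X\times Y$ with $\Theta(x,y)=\iota(y)\theta(x)$, where $\theta\not\equiv0$ is a holomorphic $d$-form and $\iota:Y\to\C^n$ is holomorphic. It is full exactly when $\iota(Y)$ lies in no affine hyperplane.

\begin{theorem}\label{thm:main}
Let $X$ be a connected Stein manifold of dimension $d\geq1$, let $Z\to X$ be a holomorphic fibre bundle whose fibre is a connected Oka manifold, and let $\Theta:Z\to\Lambda\otimes\C^n$ be full.

Let $Q\subset P\subset\R^m$ be compact, and let $f:P\to\Gamma(Z)$ and $\phi:P\to H^d(X,\C^n)$ be continuous, with $\pi\circ f=\phi$ on $Q$. Then there is a homotopy $f^t:P\to\Gamma(Z)$, $t\in[0,1]$, fixed on $Q$, with $f^0=f$ and $\pi\circ f^1=\phi$. It can be chosen to have both of the following further properties.
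\begin{enumerate}
\item[(i)] Each $f_p^t$ agrees with $f_p$ to a given finite order along a given closed subvariety $X'\neq X$.
\item[(ii)] Suppose that $K$ is a compact $\O(X)$-convex set with an open neighbourhood $U$ on which $\phi(p)$ and $\pi(f_p)$ restrict to the same class for all $p\in P$. Then $f_p^t$ is as close to $f_p$ on $K$ as we wish, uniformly in $p$ and $t$.
\end{enumerate}
\end{theorem}

In other words, if the square
\[ \xymatrix{
Q \ar[r] \ar@{^{(}->}[d] & \Gamma(Z) \ar[d]^\pi \\
P \ar[r]_-\phi \ar@{-->}[ur] & H^d(X,\C^n)
} \]
commutes, then every extension of the top map to $P$ is homotopic, relative to $Q$, to a lifting of $\phi$.

Theorem \ref{thm:main} contains \cite[Theorem 1]{AL1}. Indeed, take the basic example with $d=1$ and $\iota$ the inclusion, and let $K$ be an $\O(X)$-convex closed disc in a coordinate disc $U$. By the identity principle, a nondegenerate map is already nondegenerate on $K$, and this persists under small perturbations on $K$. So if $f$ takes values in $\O_*(X,Y)$, then by (ii) the homotopy can be kept there.

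We first draw the consequences of the theorem and then give its proof. From now on, \emph{fibration} means Serre fibration and \emph{weak equivalence} means weak homotopy equivalence.

\begin{corollary}\label{cor:main}
With $X$, $Z$, and $\Theta$ as in Theorem \ref{thm:main},
\begin{enumerate}
\item[(a)] $\pi:\Gamma(Z)\to H^d(X,\C^n)$ is a fibration,
\item[(b)] $\pi$ is surjective if $Z$ has a continuous section,
\item[(c)] for every nonempty convex set $A\subset H^d(X,\C^n)$, the inclusions of $\pi^{-1}(A)$ into $\Gamma(Z)$ and into the space of continuous sections of $Z$ are weak equivalences.
\end{enumerate}
\end{corollary}

\begin{proof}
We argue as in \cite{AL1}. For (a), take $P=[0,1]^{k+1}$ and $Q=[0,1]^k\times\{0\}$, extend a given lifting over $Q$ to $P$ by means of the projection $P\to Q$, and apply the theorem. By the Oka principle \cite[Theorem 1.1]{F2}, the inclusion of $\Gamma(Z)$ into the space of continuous sections is a weak equivalence. Now (b) holds because $H^d(X,\C^n)$ is path connected. Since $A$ and $H^d(X,\C^n)$ are contractible, the inclusions of a fibre over a point of $A$ into $\pi^{-1}(A)$ and into $\Gamma(Z)$ are weak equivalences, and (c) follows.
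\end{proof}

\begin{remark}
(a) Fullness cannot be weakened. Suppose that $\Gamma(Z)\neq\varnothing$ and $H^d(X,\C)\neq0$. If $\lambda\Theta$ is constant on the fibres for some $\lambda\neq0$, then $\lambda\pi$ is constant, so $\pi$ is not surjective. Thus, for such a bundle with connected Oka fibre, $\pi$ is a fibration if and only if $\Theta$ is full.

(b) The behaviour of $\pi$ at its critical points is an infinite-dimensional phenomenon. For $X=\C^*$, $Y=\C$, and $\Theta=y^2\,dx/x$, the map $\pi$ sends $\sum a_kx^k$ to $a_0^2+2\sum_{k\geq1}a_ka_{-k}$ times the class of $dx/x$. Its restriction to the Laurent polynomials with exponents between $-l$ and $l$ is never a fibration: the zero fibre is contractible, and the other fibres are homotopy equivalent to $S^{2l}$.
\end{remark}

Next comes a Kusunoki--Sainouchi theorem for forms of top degree. For closed $1$-forms without zeros on Stein manifolds, see Forstneri\v c \cite{F1} and Majcen \cite{Ma}.

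\begin{corollary}
Let $X$ be a connected Stein manifold of dimension $d\geq1$ and let $D$ be the divisor of a holomorphic $d$-form $\theta\not\equiv0$. Then the map from the space of holomorphic $d$-forms with divisor $D$ to $H^d(X,\C)$ is a surjective fibration. In particular, if $\Lambda$ is trivial, then every class in $H^d(X,\C)$ contains a holomorphic volume form, and every holomorphic volume form can be deformed through such forms to an exact one.
\end{corollary}

\begin{proof}
The forms in question are $g\theta$ with $g\in\O(X,\C^*)$. Apply Corollary \ref{cor:main} to the basic example with $Y=\C^*\subset\C$.
\end{proof}

We now return to minimal surfaces. The flux of $u\in\mathfrak M(X,\R^n)$ is the class of $\Im(2\partial u)$ in $H^1(X,\R^n)$.

\begin{corollary}\label{cor:minimal}
Let $X$ be a connected open Riemann surface, $\theta$ a nowhere-vanishing holomorphic $1$-form on $X$, and $n\geq3$.
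\begin{enumerate}
\item[(a)] The flux map $\mathfrak M(X,\R^n)\to H^1(X,\R^n)$ is a fibration.
\item[(b)] The maps $\mathfrak M(X,\R^n)\to\mathscr C(X,\mathfrak A_*)$, $u\mapsto2\partial u/\theta$, and $\mathfrak N(X,\C^n)\to\mathscr C(X,\mathfrak A_*)$, $F\mapsto\partial F/\theta$, are weak equivalences.
\item[(c)] The inclusions $\Re\mathfrak N\hookrightarrow\mathfrak M$, $\mathfrak M_*\hookrightarrow\mathfrak M$, and $\mathfrak N_*\hookrightarrow\mathfrak N$ are weak equivalences.
\end{enumerate}
\end{corollary}

\begin{proof}
The manifold $\mathfrak A_*$ is connected and homogeneous, hence Oka, and lies in no affine hyperplane. Together with evaluation at a point of $X$, the maps in (b) give homeomorphisms
\[ \mathfrak M\cong\pi^{-1}(H^1(X,i\R^n))\times\R^n,\qquad \mathfrak N\cong\pi^{-1}(0)\times\C^n. \]
The first one turns the flux into $-i\pi$ and $\Re\mathfrak N$ into $\pi^{-1}(0)\times\R^n$. So Corollary \ref{cor:main} gives (a), (b), and the first part of (c). The rest of (c) follows from (b), because the restrictions of the two maps to $\mathfrak M_*$ and $\mathfrak N_*$ are weak equivalences \cite[Corollary 1.3]{FL}.
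\end{proof}

By \cite[Corollary 1.2]{AL2}, the inclusion of the complete nonflat immersions into $\mathfrak M_*$ is a weak equivalence, so their inclusion into $\mathfrak M$ is one as well. Problem 8.1 of \cite{AF2} also asks about genuine homotopy equivalence. We do not settle that: our proof uses the finite dimension of $P$.

It remains to prove Theorem \ref{thm:main}. The overall plan is that of \cite{FL} and \cite{AL1}: treat one cycle at a time, obtain its period approximately by Gromov's convex integration \cite{Gr} on one part of the cycle, and remove the error using another part. The new point is the removal of the error. The period map need not be a submersion, but its critical locus has infinite codimension. Its fibres, cut by suitable subspaces, are therefore highly connected locally, and this can take the place of the implicit function theorem. (For a single function, the relation between the codimension of the critical locus and the connectivity of the Milnor fibre is due to Kato and Matsumoto \cite{KM}.)

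We use three published theorems in the following forms.

\smallskip\noindent
\textbf{The parametric Oka principle} (Forstneri\v c \cite[Theorem 1.1]{F2}). Consider a holomorphic fibre bundle with Oka fibre over a Stein manifold, and a continuous family of continuous sections, parametrised by a compact subset of $\R^m$. Suppose that the sections are holomorphic on a fixed neighbourhood of a holomorphically convex compact set (possibly empty), and that their restrictions to a closed subvariety are holomorphic. Then there is a continuous family of holomorphic sections that approximates the given family on the compact set and agrees with it on the subvariety.

\smallskip\noindent
\textbf{Hamm's theorem} (\cite{Ha}; see also \cite{Lo}). Let $g:(\C^c,0)\to(\C^r,0)$, $c-r\geq 3$, be a holomorphic germ that is a submersion at all its zeros other than $0$. Then the link of $g^{-1}(0)$ at $0$ is nonempty and $(c-r-2)$-connected. (Recall that all small spheres about $0$ meet $g^{-1}(0)$ transversely, that the link is the intersection, and that $g^{-1}(0)$ is locally the cone over it.)

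\smallskip\noindent
\textbf{Michael's selection theorem} (\cite[Theorem 1.2]{Mi}, applied to the fibres of $q$ over its image). Let $q:\mathscr Y\to T$ be a continuous open map from a completely metrisable space to a metrisable space of dimension at most $m$. Suppose that each point of $\mathscr Y$ has a basis of neighbourhoods whose nonempty intersections with the fibres of $q$ are $(m-1)$-connected. Then every continuous section of $q$ over a closed subset of $T$ extends to a neighbourhood of that subset.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $m\geq1$. If no set $K$ is given, we take $K=U=\varnothing$.

\medskip\noindent
\emph{Step 1: An implicit function theorem at critical points.}
For a holomorphic map $G:\C^M\to\C^r$, let $\Sigma(G)$ be the analytic set of points at which $G$ is not a submersion. We say that $G$ is \emph{$c$-regular} if there is a $c$-dimensional linear subspace $V\subset\C^M$ such that $0$ is not an accumulation point of $\Sigma(G)\cap V$. Since compact analytic subsets of a ball are finite, this holds for $V$ if and only if some sphere about $0$ in $V$ misses $\Sigma(G)$. Hence the condition is open in the pair $(G,V)$.

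\begin{lemma}\label{lem:conn}
Let $g:\C^c\to\C^r$ be holomorphic, with $s=c-r\geq3$. Let $v_0$ be a zero of $g$ such that $g$ is a submersion at all other zeros near $v_0$. Then for every sufficiently small open ball $B$ centred at $v_0$, there is a neighbourhood of $g$ in $\O(\C^c,\C^r)$ in which every $g'$ has the following property. The set $B\cap g'^{-1}(0)$ is nonempty and $(s-2)$-connected, and contains only finitely many points of $\Sigma(g')$.
\end{lemma}

\begin{proof}
Say $v_0=0$. Take $B$ of radius less than $1/2$ and so small that $0$ is a regular value of $g|_{\partial B}$ and $\partial B\cap g^{-1}(0)$ is the link. Put $A=\overline B\cap g'^{-1}(0)$ and $\partial A=A\cap\partial B$. If $g'$ is close to $g$, then $0$ is a regular value of $g'|_{\partial B}$ and $\partial A$ is diffeomorphic to the link. So $\partial A$ is nonempty and $(s-2)$-connected by Hamm's theorem. The set $A\cap\Sigma(g')$ is a compact analytic subset of $B$, so it consists of finitely many points $z_1,\ldots,z_k$. Let $A^\circ$ be their complement in $A$.

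Choose smooth functions $\chi_i:B\to[0,1]$ with compact support, equal to $1$ near $z_i$. For small $\eta>0$, the function
\[ \psi(z)=|z|^2+\eta\sum_i\chi_i(z)\log|z-z_i| \]
is strictly plurisubharmonic away from the $z_i$. On the manifold $A^\circ$, the function $-\psi$ is proper, attains its minimum exactly on $\partial A$, and has no critical points there. After a small perturbation away from $\partial A$, it is a Morse function. Its critical points have index at least $s$, because those of $\psi$ have index at most $s$. So, up to homotopy, $A^\circ$ is obtained from $\partial A$ by attaching cells of dimension at least $s$, and is $(s-2)$-connected.

Up to homotopy, $A$ is obtained from $A^\circ$ by attaching cones over the links at the $z_i$. These links are $(s-2)$-connected by Hamm's theorem, so this again amounts to attaching cells of dimension at least $s$. Thus $A$ is $(s-2)$-connected. So is $A\setminus\partial A$, since $\partial A$ has a collar.
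\end{proof}

\begin{lemma}\label{lem:ift}
Let $T_0\subset T\subset\R^m$ be compact, $m\geq 1$, and let $G_\tau:\C^M\to\C^r$, $\tau\in T$, be a continuous family of holomorphic maps. Suppose that for each $\tau\in T_0$, we have $G_\tau(0)=0$ and $G_\tau$ is $(m+r+2)$-regular. Then there is a continuous map $w$ from a neighbourhood of $T_0$ in $T$ to $\C^M$, vanishing on $T_0$, such that $G_\tau(w(\tau))=0$.
\end{lemma}

\begin{proof}
Put $c=m+r+2$ and $\mathscr Z=\{(\tau,w):G_\tau(w)=0\}$. By a \emph{solution} we mean a continuous map from a subset of $T$ to $\C^M$ with graph in $\mathscr Z$. For a $c$-dimensional subspace $V\subset\C^M$, let $\mathscr Z_V$ be the set of $(\tau,w)\in\mathscr Z$ such that $G_\tau|_{w+V}$ is a submersion at all its zeros in some punctured neighbourhood of $w$. By the finiteness statement in Lemma \ref{lem:conn}, $\mathscr Z_V$ is open in $\mathscr Z$.

For each $\tau\in T_0$, the point $(\tau,0)$ lies in some $\mathscr Z_V$. Indeed, the injective linear maps $L:\C^c\to\C^M$ whose image witnesses the $c$-regularity of $G_\tau$ form a nonempty open set. The map $(L,v)\mapsto G_\tau(Lv)$ is a submersion wherever $v\neq0$ and $Lv\notin\Sigma(G_\tau)$. By Sard's theorem, for almost every such $L$, zero is a regular value of $G_\tau\circ L$ on $\{v\neq0:Lv\notin\Sigma(G_\tau)\}$. This set contains a punctured neighbourhood of $0$, so we can take $V=L(\C^c)$.

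We claim that a solution $w$ on a compact set $T_1\subset T$, with graph in a single $\mathscr Z_V$, extends to a solution on a neighbourhood of $T_1$. Extend $w$ to a continuous map $\tilde w:T\to\C^M$ and set
\[ \mathscr Y=\{(\tau,v)\in T\times V:(\tau,\tilde w(\tau)+v)\in\mathscr Z_V\}. \]
This set is locally closed in $T\times V$, hence completely metrisable. Apply Lemma \ref{lem:conn} to the maps $v\mapsto G_\tau(\tilde w(\tau)+v)$ on $V$. It shows that each point of $\mathscr Y$ has arbitrarily small neighbourhoods $O\times B$ in $T\times V$ such that, for every $\tau\in O$, the zeros of this map in $B$ form a nonempty $m$-connected set and all belong to the fibre of $\mathscr Y$ over $\tau$. So the projection $\mathscr Y\to T$ is open and satisfies the hypothesis of Michael's theorem. The section $v=0$ over $T_1$ therefore extends to a neighbourhood, which proves the claim.

Now write $T_0$ as a union of compact sets $A_1,\ldots,A_k$ with $A_i\times\{0\}\subset\mathscr Z_{V_i}$. Suppose that the zero solution on $T_0$ has been extended to a solution $w$ on a compact set $T'\supset T_0$ that is a neighbourhood of $A_1\cup\cdots\cup A_{i-1}$. (For $i=1$, take $T'=T_0$.) Choose a compact neighbourhood $O$ of $A_i$ such that the graph of $w$ over $T'\cap O$ lies in $\mathscr Z_{V_i}$. The claim gives a solution on a compact neighbourhood $O'\subset O$ of $A_i$ that agrees with $w$ on $T'\cap O'$. The two solutions combine to a solution on $T'\cup O'$. After $k$ steps the lemma is proved.
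\end{proof}

\medskip\noindent
\emph{Step 2: A basis of cycles.}
Choose a strictly plurisubharmonic Morse exhaustion $\rho$ of $X$, with at most one critical point on each level, such that $0$ is not a critical value, $K\subset\{\rho<0\}$, and $\{\rho\leq0\}\subset U$. All critical points have index at most $d$. We may assume that near a critical point of index $d$, with value $b$, there are holomorphic coordinates $z$ centred at the point in which
\begin{equation}\label{eq:normal}
\rho=b-|\Re z|^2+\sum_{\nu=1}^d a_\nu(\Im z_\nu)^2,\qquad a_\nu>1
\end{equation}
(see \cite[Chapter 3]{F3}). As there are no handles of index $d+1$, passing a critical level induces an injection of the groups $H_d(\cdot,\C)$ of the sublevel sets. Its cokernel has dimension at most $1$, and is zero unless the index is $d$.

Let $b_1<b_2<\cdots$ be the finite or infinite sequence of critical values at which the cokernel is nonzero. If there are none, then $H^d(X,\C^n)=0$ and there is nothing to prove. Using the coordinates \eqref{eq:normal} at level $b_j$ and a small $\delta_j>0$, set
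\[ K_j=\{\rho\leq b_j-\delta_j^2\},\qquad E_j=\{\Im z=0,\ |z|\leq\delta_j\},\qquad S_j=K_j\cup E_j. \]
We take $\delta_j$ so small that $[b_j-\delta_j^2,b_j)$ contains neither $0$ nor a critical value. Then $S_i\subset K_j$ for $i<j$, and $K\subset K_j$ if $b_j>0$. If the sequence is infinite, then the $K_j$ exhaust $X$. By Morse theory and the choice of $b_j$, there is a piecewise smooth $d$-cycle $C_j$ with complex coefficients that is the sum of the oriented disc $E_j$ and a chain in $K_j$. The cycles $C_1,C_2,\ldots$ form a basis of $H_d(X,\C)$. Note that a holomorphic section of a vector bundle on $X$ that vanishes on a nonempty open subset of $E_j$ vanishes identically.

The next lemma is a special case of Mergelyan approximation on handlebodies (compare \cite[Chapter 3]{F3}). We include the usual short argument.

\begin{lemma}\label{lem:approx}
There is a nonempty open disc $D_j\subset E_j\setminus K_j$ such that every continuous function $u$ on $S_j$ with compact support in $D_j$ is a uniform limit on $S_j$ of functions in $\O(X)$.
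\end{lemma}

\begin{proof}
Write $\delta=\delta_j$. By \eqref{eq:normal}, we have $|\Re z|>|\Im z|$ on the compact set where $\rho\leq b_j$ and $\delta/2\leq|z|\leq\delta$. Hence, for small $\sigma\in(0,\delta/2)$, the quantity $|\Re z-t|^2-|\Im z|^2$ has a positive lower bound when $t\in\R^d$, $|t|\leq\sigma$, $\delta/2\leq|z|\leq\delta$, and $z$ lies in $\Omega=\{\rho<b_j+\sigma\}$. Let $D_j=E_j\cap\{|z|<\sigma\}$ and
\[ u_k(z)=\gamma_k\int_{D_j}u(t)\exp\Big(-k\sum_\nu(z_\nu-t_\nu)^2\Big)\,dt, \]
where $\gamma_k=O(k^{d/2})$ normalises the Gaussian kernel. Let $\chi$ be a smooth function with support in $\{|z|<\delta\}$, equal to $1$ near $\{|z|\leq\delta/2\}$. Its support misses $K_j$, so $\chi u_k\to u$ uniformly on $S_j$. By the lower bound, $\bar\partial(\chi u_k)\to0$ in $\mathscr C^\infty(\Omega)$. Since $\Omega$ is Stein, the open mapping theorem gives $v_k\to0$ in $\mathscr C^\infty(\Omega)$ such that $\chi u_k-v_k$ is holomorphic on $\Omega$. Finally, $\Omega$ is Runge in $X$ and contains $S_j$.
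\end{proof}

\medskip\noindent
\emph{Step 3: Reduction to a trivial vector bundle.}
This is the only step that uses the Oka property. We construct a continuous family of holomorphic maps
\[ F_p:X\times\C^N\to Z,\qquad p\in P, \]
over $X$, such that $F_p(\cdot,0)=f_p$ and each $\Theta\circ F_p$ is full.

Fix $x_0\in X$, let $Y$ be the fibre over $x_0$, and put $y_p=f_p(x_0)$. Choose holomorphic vector fields $V_1,\ldots,V_N$ on open sets $Y_1,\ldots,Y_N\subset Y$, and continuous functions $\chi_i$ on $P$ with support in $\{p:y_p\in Y_i\}$, such that the vectors $\chi_i(p)V_i(y_p)$ span $T_{y_p}Y$ for each $p$. Starting at $y_p$, follow the flows of the $V_i$ in succession for the times $\chi_i(p)\zeta_i$. This defines a continuous family of holomorphic maps $e_p$ from a fixed small ball about $0$ in $\C^N$ to $Y$, with $e_p(0)=y_p$, that are submersions at $0$. Extend them continuously from a smaller closed ball to $\C^N$ by radial retraction. By the parametric Oka principle, with approximation near $0$ and interpolation at $0$, we may then assume that the $e_p$ are entire.

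The maps $f_p$ and $e_p$ define a continuous family of holomorphic sections of the pullback of $Z$ to $X\times\C^N$ over the subvariety $(X\times\{0\})\cup(\{x_0\}\times\C^N)$. This subvariety is a strong deformation retract of $X\times\C^N$, so by homotopy lifting the family extends to a continuous family of continuous sections. The parametric Oka principle gives a family of holomorphic extensions $F_p$.

Choose $h\in\O(X)$, $h\not\equiv0$, vanishing along $X'$ to the order required in (i), and replace $F_p(x,\zeta)$ by $F_p(x,h(x)\zeta)$. Each $F_p$ is still a submersion on some nonempty open set. If $\lambda\Theta\circ F_p$ is independent of $\zeta$, then the derivative of $\lambda\Theta$ along the fibres vanishes on a nonempty open subset of the connected manifold $Z$, hence everywhere, so $\lambda=0$. Thus $\Theta\circ F_p$ is full.

\medskip\noindent
\emph{Step 4: Prescribing one period.}
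Write $\O=\O(X,\C^N)$. Let $\Psi_p:X\times\C^N\to\Lambda\otimes\C^n$, $p\in P$, be any continuous family of full holomorphic maps over $X$. Fix $j$, put $r=nj$, and for continuous $\xi:S_j\to\C^N$ define
\[ \Pi_p(\xi)=\Big(\int_{C_i}\Psi_p(x,\xi(x))\Big)_{i=1}^j\in\C^r. \]
This is holomorphic in $\xi$, and uniformly continuous in $(p,\xi)$ when $\xi$ is bounded in the supremum norm.

\begin{lemma}\label{lem:step}
Let $\alpha:P\to\C^n$ be continuous and zero on $Q$, and let $\epsilon>0$. There is a continuous map $\xi:P\to\O$, zero on $Q$, such that for all $p\in P$, we have $\|\xi_p\|_{K_j}<\epsilon$ and
\[ \Pi_p(\xi_p)=\Pi_p(0)+(0,\ldots,0,\alpha(p)). \]
\end{lemma}

\begin{proof}
Put $c=m+r+3$. We proceed in four parts.

\smallskip\noindent
(a) \emph{There is a linear map $L:\C^M\to\O$ such that $\Pi_p\circ L$ is $c$-regular for all $p\in P$.}

Fix $p$ for the moment. Call $\xi\in\O$ \emph{degenerate} if there is a functional $\lambda\neq0$ with $\lambda\,\partial_\zeta\Psi_p(x,\xi(x))=0$ for all $x\in X$. If the differential of $\Pi_p:\O\to\C^r$ at $\xi$ is not surjective, then $\xi$ is degenerate. Indeed, there are then $i\leq j$ and functionals $\lambda_1,\ldots,\lambda_i$, with $\lambda_i\neq0$, such that
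\[ \sum_{l=1}^i\int_{C_l}\lambda_l\,\partial_\zeta\Psi_p(x,\xi(x))\,v(x)=0\qquad\text{for all }v\in\O. \]
By Lemma \ref{lem:approx}, this also holds for continuous $v:S_i\to\C^N$ with compact support in $D_i$. For such $v$, only the integral over $D_i$ in the last term remains. So $\lambda_i\,\partial_\zeta\Psi_p(x,\xi(x))$ vanishes on $D_i$, and hence on $X$.

Next we show that degenerate maps are rare. For $x\in X$, the functionals $\lambda$ for which $\lambda\Psi_p(x,\cdot)$ is constant form a linear space. By fullness and the identity principle, these spaces have zero intersection as $x$ ranges over any nonempty open set, and therefore already over a finite subset of it. Choose such finite subsets in $c+n-1$ disjoint open sets, and let $R$ be their union. For each $\lambda\neq0$, there are at least $c+n-1$ points $x\in R$ for which the equation $\lambda\,\partial_\zeta\Psi_p(x,\zeta)=0$ defines a proper subvariety of $\C^N$. Hence the analytic set
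\[ \big\{((\zeta_x)_{x\in R},[\lambda])\in(\C^N)^R\times\mathbb P^{n-1}:\lambda\,\partial_\zeta\Psi_p(x,\zeta_x)=0\text{ for all }x\in R\big\} \]
has dimension at most $N|R|-(c+n-1)+(n-1)=N|R|-c$. By Remmert's theorem, its projection $\Delta\subset(\C^N)^R$ is analytic, of codimension at least $c$. Choose a $c$-dimensional subspace of $(\C^N)^R$ that misses $\Delta$ in a punctured neighbourhood of $0$. Lift it through the surjective evaluation map $\O\to(\C^N)^R$ to a $c$-dimensional subspace $W_p\subset\O$. Then a small sphere about $0$ in $W_p$ contains no degenerate map.

By compactness of this sphere, there is a finite-dimensional subspace $W_p'\supset W_p$ of $\O$ such that $\Pi_p|_{W_p'}$ is a submersion at each point of the sphere. The same holds for $\Pi_q$ with $q$ in a neighbourhood of $p$, and it remains true when $W_p'$ is enlarged. Cover $P$ by finitely many such neighbourhoods, and let $L$ be an isomorphism from $\C^M$ onto the sum of the corresponding spaces $W'_p$. This proves (a).

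\smallskip\noindent
(b) \emph{Freeing a small cube.}
Let $\beta:S_j\to[0,1]$ be continuous, with compact support in $D_j$, and equal to $1$ on an open cube $D\subset D_j$. Set
\[ G_p(w)=\Pi_p((1-\beta)Lw)-\Pi_p(0),\qquad w\in\C^M. \]
As the volume of the support of $\beta$ tends to $0$, $G_p$ tends to $\Pi_p\circ L-\Pi_p(0)$ locally uniformly on $P\times\C^M$. Since $c$-regularity is an open condition and $P$ is compact, we can fix $\beta$ and $D$ so that every $G_p$ is $c$-regular.

Let $\mathscr U$ be the space of continuous maps $S_j\to\C^N$ with compact support in $D$, with the supremum norm. For $u\in\mathscr U$, put
\[ I_p(u)=\int_D\big(\Psi_p(x,u(x))-\Psi_p(x,0)\big)\in\C^n. \]
Since $(1-\beta)Lw$ vanishes on $D$, and $D$ misses $K_j$,
\begin{equation}\label{eq:split}
\Pi_p(u+(1-\beta)Lw)-\Pi_p(0)=G_p(w)+(0,\ldots,0,I_p(u)).
\end{equation}

\smallskip\noindent
(c) \emph{For every $\eta>0$ there is a continuous map $P\to\mathscr U$, $p\mapsto u_p$, zero on $Q$, with $|I_p(u_p)-\alpha(p)|<2\eta$ for all $p$.}

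First, the convex hull of $I_p(\mathscr U)$ is $\C^n$. Otherwise $\Re\lambda I_p$ is bounded above for some $\lambda\neq0$. By Liouville's theorem, the entire function $t\mapsto\lambda I_p(tu)$ is then constant for each $u\in\mathscr U$, so $\lambda I_p=0$. Let $u$ tend boundedly and pointwise to $\zeta\in\C^N$ times the characteristic function of an open subcube of $D$. As the subcube is arbitrary, we get $\lambda\Psi_p(x,\zeta)=\lambda\Psi_p(x,0)$ for all $x\in D$, and hence for all $x\in X$. This contradicts fullness.

So for each $q\in P\setminus Q$, we can write $\alpha(q)$ as a convex combination of values of $I_q$. The same combination of values of $I_p$ is within $\eta$ of $\alpha(p)$ for $p$ in a neighbourhood of $q$ in $P\setminus Q$. On the neighbourhood $\{|\alpha|<\eta\}$ of $Q$, we use $I_p(0)=0$. A partition of unity now yields $v_1,\ldots,v_l\in\mathscr U$ and continuous functions $\mu_1,\ldots,\mu_l\geq0$ on $P$, zero on $Q$, with $\sum\mu_i\leq1$ and
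\[ \Big|\sum_i\mu_i(p)I_p(v_i)-\alpha(p)\Big|<\eta,\qquad p\in P. \]
Let $J_1(p),\ldots,J_l(p)\subset[0,1]$ be consecutive open intervals, starting at $0$, of lengths $\mu_1(p),\ldots,\mu_l(p)$. For $\delta>0$, define
\[ \sigma_i(p,t)=\min\{1,\ \delta^{-1}\operatorname{dist}(t,\R\setminus J_i(p))\},\qquad t\in[0,1], \]
and extend $\sigma_i$ with period $1$ in $t$. These functions are continuous on $P\times\R$ and vanish for $p\in Q$. With $z_1$ the first coordinate on $D\subset\R^d$, set
\[ u_p(x)=\sum_i\sigma_i(p,\nu z_1(x))\,v_i(x). \]
As $\nu\to\infty$, uniform continuity shows that
\[ I_p(u_p)\to\int_0^1I_p\Big(\sum_i\sigma_i(p,t)v_i\Big)\,dt \]
uniformly in $p$. The integrand is bounded independently of $p$ and $\delta$. Outside a set of measure at most $2l\delta$, it equals $I_p(v_i)$ on $J_i(p)$ and $0$ off the intervals. So the integral is $\sum\mu_i(p)I_p(v_i)+O(\delta)$, uniformly in $p$. Choosing first $\delta$ small and then $\nu$ large proves (c).

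\smallskip\noindent
(d) \emph{Removing the error.}
For $k\geq1$, let $u_p^k$ be given by (c) with $\eta=1/k$. By Lemma \ref{lem:approx} and a partition of unity on $P$, we can approximate $u_p^k$, uniformly on $P\times S_j$, by a continuous family $\xi_p^k\in\O$. Using the approximant $0$ near $Q$, we arrange that $\xi_p^k=0$ for $p\in Q$. Applying Lemma \ref{lem:approx} to $\beta Lw$ for $w$ in a basis of $\C^M$, we can also approximate $(1-\beta)L$ on $S_j$ by a linear map $L_k:\C^M\to\O$. Put
\[ G_p^k(w)=\Pi_p(\xi_p^k+L_kw)-\Pi_p(0)-(0,\ldots,0,\alpha(p)). \]
By \eqref{eq:split}, we can make both approximations better than $1/k$ and so close that $|G_p^k(w)-G_p(w)|<3/k$ for all $p\in P$ and $|w|\leq k$. In particular, there is $k_0$ such that $G_p^k$ is $c$-regular for all $p\in P$ and $k\geq k_0$.

Consider the compact sets
\[ T=P\times\big(\{0\}\cup\{1/k:k\geq k_0\}\big)\subset\R^{m+1},\qquad T_0=\{(p,t)\in T:t=0\text{ or }p\in Q\}. \]
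Assign $G_p$ to $(p,0)$ and $G_p^k$ to $(p,1/k)$. This is a continuous family of $c$-regular maps, and those indexed by $T_0$ vanish at $0$. Since $c=(m+1)+r+2$, Lemma \ref{lem:ift} applies. Every neighbourhood of $T_0$ contains $P\times\{1/k\}$ for large $k$. So for large $k$ we obtain continuous maps $w_k:P\to\C^M$, zero on $Q$, with $G_p^k(w_k(p))=0$, and $w_k\to0$ uniformly as $k\to\infty$. The maps
\[ \xi_p=\xi_p^k+L_kw_k(p) \]
have the required periods and vanish for $p\in Q$. On $K_j$, we have $|\xi_p^k|<1/k$ and the $L_k$ are uniformly bounded. Hence $\|\xi_p\|_{K_j}<\epsilon$ for all $p$ when $k$ is large.
\end{proof}

\medskip\noindent
\emph{Step 5: The induction.}
Let $\Psi_p=\Theta\circ F_p$, with $F_p$ from Step 3, and let $\epsilon>0$. Starting from $\xi^0=0$, we construct continuous maps $\xi^j:P\to\O$, zero on $Q$, such that for all $p\in P$,
\begin{itemize}
\item[(1$_j$)] $\int_{C_i}\Psi_p(x,\xi_p^j(x))=\int_{C_i}\phi(p)$ for $i\leq j$,
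\item[(2$_j$)] $\|\xi_p^j-\xi_p^{j-1}\|_{K\cup K_j}<2^{-j}\epsilon$.
\end{itemize}
If $b_j<0$, then $C_1,\ldots,C_j$ lie in $U$, and we take $\xi^j=0$. If $b_j>0$, then $K\subset K_j$. In that case we apply Lemma \ref{lem:step} to the full maps $(x,\zeta)\mapsto\Psi_p(x,\xi_p^{j-1}(x)+\zeta)$, with the bound $2^{-j}\epsilon$ and with
\[ \alpha(p)=\int_{C_j}\phi(p)-\int_{C_j}\Psi_p(x,\xi_p^{j-1}(x)), \]
which is continuous and vanishes on $Q$. Adding the resulting map to $\xi^{j-1}$ gives $\xi^j$.

Let $\xi$ be the last $\xi^j$ if the sequence is finite, and its limit otherwise. By (2$_j$), the limit exists locally uniformly on $P\times X$. So $\xi:P\to\O$ is continuous, vanishes on $Q$, and satisfies $\|\xi_p\|_K\leq\epsilon$. Define
\[ f_p^t(x)=F_p(x,t\xi_p(x)),\qquad x\in X,\ p\in P,\ t\in[0,1]. \]
This homotopy starts at $f$ and is fixed on $Q$. By (1$_j$), the classes $\pi(f_p^1)$ and $\phi(p)$ agree on a basis of $H_d(X,\C)$, so they are equal. Property (i) follows from the factor $h$ inserted in Step 3. Since $F$ was chosen before $\epsilon$, property (ii) holds when $\epsilon$ is small enough.
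\end{proof}

\end{document}
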